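# Radiative symmetry breaking and the lifetime of solitons in dual-core discrete nonlinear-Schrödinger lattices with coupling management

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two linearly coupled discrete nonlinear Schrödinger equations (DNLSEs) whose coupling constant oscillates at a high frequency $\Omega$. The stability of their solitons has so far been inferred from averaged equations and finite-time simulations. We study how long such predictions hold in the original system. At any lattice coupling, a symmetric soliton that is a nondegenerate minimum of the averaged energy withstands perturbations of size $\varepsilon$ for a time $\varepsilon^{-c\Omega}$. Our main result is that this bound is optimal, up to the value of $c$. For almost every static coupling and modulation depth in the energetically stable region, there are windows of arbitrarily high frequencies in which, at weak lattice coupling, the fundamental soliton is orbitally unstable. The same soliton is linearly stable, and it is stable for all time in the averaged equations. The drive feeds a high harmonic of an internal mode together with outgoing radiation. We prove the resulting algebraic growth law, including the positivity of its coefficient.

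## I. Introduction

Rapid periodic modulation of a parameter is a standard way to control solitons [1]. It is usually analyzed by averaging. One derives an autonomous equation, finds its stable states, and expects the driven system to inherit them. Susanto, Kevrekidis, Abdullaev and Malomed [2] carried out this program for the dual-core DNLSE with modulated inter-core coupling, extending the study of constant coupling in Ref. [3]. They derived averaged equations formally, computed stability regions, and found good agreement with simulations. Periodic states of other managed lattices have been studied in Refs. [4,5]. General high-frequency theory [6,7] shows that energy absorption is very slow, but does not decide whether a given soliton survives forever.

A linearly stable soliton can evolve slowly when a harmonic of an internal mode lies in the continuous spectrum. This is the nonlinear Fermi golden rule [8,9]. In autonomous systems it causes instability if the mode has negative energy, as proved for continuum equations by Cuccagna [10] and shown asymptotically and numerically for lattices in Refs. [11,12]. It cannot destabilize an energy minimum.

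Here we prove that a rapid drive does destabilize the energy minimum of the model of Ref. [2], at arbitrarily high frequencies (Theorem 2). The resonance has order $k\propto\Omega$, and the cubic term in one dimension is too strong for the usual dispersive estimates on the time scale involved. We control the radiation through an outgoing-wave condition whose wavenumber is transported along rays. The golden-rule coefficient, often assumed to be nonzero, is shown to be nonzero by locating one of its poles. A complementary lower bound on the lifetime (Theorem 1) follows by standard normal-form methods. To our knowledge, Theorem 2 is the first proof that rapid management can destroy a lattice soliton that is orbitally stable after averaging.

Section II introduces the model, and Section III gives the two theorems. Section IV treats the resonance, Section V proves the instability, and Section VI concludes.

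## II. The model and averaged equations

With $(Du)_n=u_{n+1}+u_{n-1}$, the model is

$$
\begin{aligned}
i\dot u_n+\kappa(Du)_n+|u_n|^2u_n+f(t)v_n&=0,\\
i\dot v_n+\kappa(Dv)_n+|v_n|^2v_n+f(t)u_n&=0,
\end{aligned}\tag{1}
$$

where $n\in\mathbb Z$ and $f=f_0+\mu\Omega\sin\Omega t$. The two cores have equal lattice couplings, as in all computations of Ref. [2]. We have corrected a misprinted sign in the first equation of that paper.

Put $\Theta=-\mu\cos\Omega t$ and

$$u,v=e^{i(1+f_0)t}\left(e^{i\Theta}a\pm e^{-i\Theta}b\right).$$

Then Eqs. (1) become exactly $i\dot a=\partial H/\partial\bar a$, $i\dot b=\partial H/\partial\bar b$, with

$$
H=\langle a,(1-\kappa D)a\rangle+\langle b,(\nu-\kappa D)b\rangle-\sum_n\Big[\tfrac12|a_n|^4+\tfrac12|b_n|^4+2|a_nb_n|^2+\mathrm{Re}\,(g\,\bar a_n^2b_n^2)\Big].\tag{2}
$$

Here $\nu=1+2f_0$, $g(t)=e^{4i\mu\cos\Omega t}$, and $\langle x,y\rangle=\sum\bar x_ny_n$. We write $\|\cdot\|$ for the $\ell^2$ norm. The mass $N=\|a\|^2+\|b\|^2$ is conserved, so solutions in $\ell^2$ are global.

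Replacing $g$ by its mean value $\sigma=J_0(4\mu)$ gives the averaged equations of Ref. [2], written in symmetric and antisymmetric components.

## III. Symmetric localized modes

### A. The general approach

A real solution of $-\Lambda U+\kappa DU+U^3=0$ gives the symmetric soliton $a=e^{i(\Lambda-1)t}U$, $b=0$. It solves both the averaged and the driven equations exactly. We assume $U_0>0$ and scale so that $\|U\|=1$. The size of a perturbation is

$$d(t)=\min_\theta\|(a,b)(t)-e^{i\theta}(U,0)\|.$$

Let $\theta=\arg a_0$, and let $w$ consist of all amplitudes other than $a_0$, multiplied by $e^{-i\theta}$. At fixed $N$ the variables $w$ are canonical. Their Hamiltonian $K(t,w)$ is $H$ with $a_0=(N-\|w\|^2)^{1/2}$, and the soliton is an equilibrium of $K$. *Linear stability* will mean that all solutions of the linearization of this reduced system are bounded.

We call the soliton *energetically stable* if the Hessian of the averaged $K$ at the equilibrium is bounded below by a positive constant. By conservation of energy and mass, it is then orbitally stable for all time in the averaged equations.

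The *fundamental* soliton is the continuation of $U_n=\delta_{n0}$ from $\kappa=0$ [13]. At $\kappa=0$, with $\zeta=e^{-i\theta}b_0$, the quadratic part of $K$ is

$$(\nu-2)|\zeta|^2-\mathrm{Re}(g\zeta^2)+\sum_{n\ne0}\left(|a_n|^2+\nu|b_n|^2\right).\tag{3}$$

Hence the fundamental soliton is energetically stable for small $\kappa$ throughout the region

$$\mathcal O=\{(\nu,\mu):\ \nu>2+|J_0(4\mu)|\}.$$

### B. Long-time stability

**Theorem 1.** *Let a symmetric soliton, at any $\kappa$, be energetically stable. Fix $\nu'$ larger than the spectral radius of its averaged linearization. There is $\Omega_0$ such that, for $\Omega\ge\Omega_0$, the soliton is linearly stable in Eqs. (1). Moreover, with $M=\lfloor\Omega/\nu'\rfloor$, there are $c,C>0$, depending on $\Omega$, such that $d(0)=\varepsilon\le c$ implies*

$$d(t)\le C\varepsilon\qquad\text{for }|t|\le c\,\varepsilon^{1-M}.$$

*For the fundamental soliton with $(\nu,\mu)\in\mathcal O$ and any $\nu'>\nu$, one $\Omega_0$ serves for all small $\kappa$.*

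*Proof.* The perturbed mass is $1+O(\varepsilon)$. The equilibrium continues to this mass within the autonomous subspace $b=0$, and moves by $O(\varepsilon)$. Shift it to the origin and write the system in real form, $\dot w=J\nabla K$. All estimates below are uniform for $N$ near 1.

Let $B_0$ be the averaged Hessian. In the norm defined by $B_0$, the operator $JB_0$ is skew-adjoint, so its norm equals its spectral radius. With $T=2\pi/\Omega$, the monodromy operator is symplectic and equals $1+TJB_0+O(T^2)$. Its logarithm is therefore $TJB$, with $B=B_0+O(T)$ symmetric. The periodic symplectic Floquet transformation turns the quadratic part of $K$ into $K_2=\frac12(Bw,w)$. For large $\Omega$, $B$ is positive definite and $\|JB\|<\nu'$. This proves linear stability.

On symmetric $j$-linear forms, the bracket $\{\cdot,K_2\}$ has norm at most $j\|JB\|$, which is less than $\Omega$ for $j\le M$. Thus $im\Omega+\{\cdot,K_2\}$ has an inverse of norm $O(1/|m|)$ for every integer $m\neq0$. Birkhoff steps in degrees $3,\dots,M$ then remove all time dependence in those degrees. We obtain $K=K_*(w)+O(\|w\|^{M+1})$, with $K_*\asymp\|w\|^2$ and $\dot K_*=O(\|w\|^{M+1})$. Hence $K_*$ cannot double before a time $c\varepsilon^{1-M}$.

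The last assertion holds because $B_0$ is continuous in $\kappa$, and by Eq. (3) the spectral radius at $\kappa=0$ is $\nu$. ∎

### C. Instability of the fundamental soliton

The variable $\zeta$ in Eq. (3) is an internal mode of positive energy. For $(\nu,\mu)\in\mathcal O$ and large $\Omega$, a Floquet transformation

$$\zeta=\ell_1(t)z+\ell_2(t)\bar z,\qquad |\ell_1|^2-|\ell_2|^2=1,\quad \ell_1(0)>0,$$

reduces its Hamiltonian to $\omega|z|^2$. The frequency $\omega$ is analytic in $(\nu,\mu,1/\Omega)$ and tends to

$$\omega_\infty=[(\nu-2)^2-\sigma^2]^{1/2}<\nu$$

as $\Omega\to\infty$. Define the detuning

$$\Delta=\Omega-k\omega(\Omega)-\nu.\tag{4}$$

For large $k$ it has a zero $\Omega_k=k\omega_\infty+O(1)$, analytic in $(\nu,\mu)$, near which $d\Delta/d\Omega=1+O(1/k)$. At this frequency, one quantum of the drive matches $k$ internal quanta and one antisymmetric phonon.

**Theorem 2.** *For almost every $(\nu,\mu)\in\mathcal O$ there is $k_0$ such that, for each odd $k\ge k_0$, there is $\kappa_k>0$ with the following property. Suppose*

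$$0<\kappa<\kappa_k,\qquad|\Omega-\Omega_k|\le\kappa/2 .$$

*Then the fundamental symmetric soliton is energetically stable and linearly stable, but orbitally unstable in Eqs. (1).*

*More precisely, there is $\delta>0$ such that every sufficiently small $\varepsilon_0>0$ gives a solution with $d(t)\asymp\varepsilon(t)$, where $\varepsilon(0)=\varepsilon_0$ and*

$$\dot\varepsilon=\gamma\,\varepsilon^{2k-1}\,[1+O(\varepsilon^2)]\tag{5}$$

*until $\varepsilon=\delta$. The implied constants do not depend on $\varepsilon_0$. The coefficient is*

$$\gamma=k|\Gamma|^2(4\kappa^2-\Delta^2)^{1/2}[1+O(\kappa)]>0,$$

*where $\Gamma$ is defined in Section IV A.*

The escape time is of order $\varepsilon_0^{2-2k}$, and $2k-2=2\Omega/\omega_\infty+O(1)$. The exponent in Theorem 1 is thus optimal up to a factor close to $2\nu/\omega_\infty$. This factor tends to 2 for large $f_0$.

The stability assertions in Theorem 2 follow from Section III A and Theorem 1. The rest of the paper proves Eq. (5). We take $k\ge5$, and large enough that $|\Delta|\le\kappa$ in the window.

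## IV. Resonance between the drive, the internal mode and the phonons

### A. The coupling coefficient

Consider Eq. (2) on a single site, and treat $a,\bar a,b,\bar b$ as independent variables. We seek a formal solution

$$(a,\bar a,b,\bar b)=(1,1,0,0)+\xi\,(0,0,\ell_2,\bar\ell_1)+O(\xi^2),\qquad \xi=e^{i\omega t},\tag{6}$$

as a power series in $\xi$ with coefficients of period $2\pi/\Omega$.

At order $j\ge2$ the coefficients solve a linear system forced by lower orders. The divisors are $j\omega-m\Omega$ for $a,\bar a$, and $(j\pm1)\omega-m\Omega$ for $b,\bar b$. At $\Omega=\Omega_k$ none of them vanishes for $j\le k$, because $(k+1)\omega<\Omega_k$. So the series is uniquely determined through order $k$. We define $\Gamma$ as the coefficient of $\xi^ke^{-i\Omega t}$ in $b$.

**Lemma 1.** *For almost every $(\nu,\mu)\in\mathcal O$ and all sufficiently large odd $k$, the numbers $1,\nu,\omega(\Omega_k)$ are rationally independent, and $\Gamma\ne0$.*

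*Proof.* Exhaust $\mathcal O$ by countably many connected, relatively compact open sets that meet the line $\mu=0$. On each set, $\omega(\Omega_k)$ and $\Gamma$ are real analytic for large $k$. A nonzero real analytic function vanishes only on a null set. It therefore suffices to show that neither $\Gamma$ nor any nontrivial integer combination of $1,\nu,\omega$ vanishes identically.

At $\mu=0$ we have

$$\omega^2=(\nu-1)(\nu-3).\tag{7}$$

This $\omega$ is not an affine function of $\nu$, which settles the integer combinations.

Since $\Gamma=0$ at $\mu=0$, we examine $\Gamma_1=\partial_\mu\Gamma|_{\mu=0}$. Introduce

$$X=\bar ab+a\bar b,\qquad Y=-i(\bar ab-a\bar b),\qquad \mathcal E=2f_0\,b\bar b-X^2/2 .$$

The single-site Hamiltonian is $N-N^2/2+\mathcal E+2\mu XY\cos\Omega t+O(\mu^2)$, and $N=1$ on the series (6). The identity $\dot H=\partial_tH$ gives

$$\dot{\mathcal E}=-2\mu\cos(\Omega t)\,\frac{d}{dt}(XY)+O(\mu^2).\tag{8}$$

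At $\mu=0$ we have $\mathcal E=0$, and the equations of motion are $\dot X=2f_0Y$ and $\dot Y=-2f_0X+2X(1-2b\bar b)$. Hence $\ddot X=-\omega^2X-2X^3$. After rescaling $\xi$, which multiplies $\Gamma_1$ by a nonzero factor, the solution is

$$X=\frac{2\omega\xi}{1-\xi^2},\qquad XY=\frac{2i\omega^3}{f_0}\sum_{j\ge1}j^2\xi^{2j}.\tag{9}$$

With this normalization and $\Omega=k\omega+\nu$, the coefficients of $\xi^j$ and of $\mu\xi^je^{-i\Omega t}$ in Eq. (6) are rational functions on the irreducible conic (7). We continue them to its point $\nu=\omega=3/4$, where $f_0=-1/8$ and $\Omega=(k+1)\omega$. For $j\le k$, the only divisor that vanishes there is $(k+1)\omega-\Omega=\omega-\nu$. It occurs only in $\Gamma_1$ and in the corresponding coefficient $\Gamma_1'$ of $\bar b$. All the other coefficients with $j\le k$ are regular at this point.

The equation $i\dot b=(\nu-2)b-\bar b+\cdots$ shows that $2\Gamma_1+\Gamma_1'$ is regular as well. Suppose $\Gamma_1$ vanished on an interval of $\nu$. It would then vanish on the whole conic, and $\Gamma_1'$ would be regular. Since $\mathcal E$ is quadratic in $b,\bar b=O(\xi)$, its coefficient of $\mu\xi^{k+1}e^{-i\Omega t}$ would be regular too. But by Eq. (8) this coefficient equals

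$$-\frac{(k+1)\,\omega}{\omega-\nu}\,[XY]_{k+1},$$

where $[XY]_{k+1}$ is the coefficient of $\xi^{k+1}$ in Eq. (9). Since $k+1$ is even, this expression has a pole, which is a contradiction. ∎

From now on, $\nu,\mu,k$ are fixed as in Lemma 1.

### B. The normal form

We restrict attention to even solutions with $N=1$. Their canonical coordinates are $\zeta$ and

$$\alpha_n=\sqrt2e^{-i\theta}a_n,\qquad\beta_n=\sqrt2e^{-i\theta}b_n,\qquad n\ge1.$$

The operator $D$ now acts on $n\ge1$, with the value zero at $n=0$. Put $s=\|\alpha\|^2+\|\beta\|^2$. Up to a constant,

$$K=K_c+\|\alpha\|^2+\nu\|\beta\|^2-\kappa\mathcal D+W-2\sqrt2\,\kappa\,\mathrm{Re}\left[(1-s-|\zeta|^2)^{1/2}\alpha_1+\bar\zeta\beta_1\right],$$

where

$$
\begin{aligned}
K_c&=(\nu-1)|\zeta|^2-(1-s-|\zeta|^2)\left(|\zeta|^2+\mathrm{Re}\,g\zeta^2\right)-s^2/2,\\
\mathcal D&=\langle\alpha,D\alpha\rangle+\langle\beta,D\beta\rangle,\\
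W&=-\tfrac12\sum_{n\ge1}\left[\tfrac12|\alpha_n|^4+\tfrac12|\beta_n|^4+2|\alpha_n\beta_n|^2+\mathrm{Re}\,(g\bar\alpha_n^2\beta_n^2)\right].
\end{aligned}
$$

In the spirit of normal forms for breathers [14], we normalize only terms attached to the soliton. Consider monomials

$$e^{im\Omega t}s^jz^l\bar z^{l'}\mathfrak m,$$

where $\mathfrak m$ is a possibly empty product of *lattice factors* $\alpha_n,\bar\alpha_n,\beta_n,\bar\beta_n$. The symbol $s$ is not expanded, and has degree two. Let $\mathcal P$ be the Banach space of real sums of such monomials with degrees from 2 to $4k$. Its norm is the sum of the moduli of the coefficients, each weighted by $4^n$, where $n$ is the largest site in $\mathfrak m$.

Modulo terms of degree above $4k$, the Poisson bracket is bounded on $\mathcal P$. So are the brackets with $\|\alpha\|^2$, $\|\beta\|^2$, $\mathcal D$ and $W$. Indeed, $s$ generates a common phase rotation of $\alpha$ and $\beta$, and a bracket increases the largest site by at most one.

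Let $c_\alpha$ be the number of factors $\alpha_n$ in $\mathfrak m$ minus the number of factors $\bar\alpha_n$, and define $c_\beta$ likewise. The frequency of the monomial is $m\Omega-(l-l')\omega-c_\alpha-c_\beta\nu$. By Lemma 1 it vanishes at $\Omega_k$ exactly when

$$c_\alpha=0,\qquad c_\beta=m,\qquad l-l'=km.\tag{10}$$

We call these monomials *resonant*. For $\Omega$ near $\Omega_k$, all other frequencies have modulus at least $c(1+|m|)$.

**Lemma 2.** *For small $\kappa$ and $|\Omega-\Omega_k|\le\kappa/2$, there is a time-periodic canonical transformation, analytic near the soliton and taking it to the origin, after which*

$$K=\omega|z|^2+\|\alpha\|^2+\nu\|\beta\|^2-\kappa\mathcal D+W+Z+R.\tag{11}$$

*Here $\|\nabla R\|=O(\|w\|^{4k})$, and $Z\in\mathcal P$ is resonant and bounded uniformly in $\kappa$. The quadratic terms of $Z$ without a lattice factor $\alpha_n$ or $\bar\alpha_n$ have norm $O(\kappa^2)$. The terms $e^{-i\Omega t}\bar z^k\bar\beta_n$ of $Z$ sum to $-\sqrt2\kappa\Gamma e^{-i\Omega t}\bar z^k\bar\beta_1$, up to an error of norm $O(\kappa^2)$.*

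*Proof.* The soliton is $\zeta=\beta=0$, $\alpha=\alpha^*(\kappa)$. The implicit function theorem in the norm $\sum4^n|\alpha_n|$ shows that $\alpha^*$ is analytic in $\kappa$ and is $O(\kappa)$. Shift it to the origin. Through degree $4k$, $K+\kappa\mathcal D$ then differs from its value at $\kappa=0$ by $\kappa P+O(\kappa^2)$ in $\mathcal P$. At $\kappa=0$ the Hamiltonian is even in $\alpha$, so the first-order terms created by the shift are odd in $\alpha$. The only part of $P$ without factors $\alpha_n,\bar\alpha_n$ is therefore $-2\sqrt2\,\mathrm{Re}(\bar\zeta\beta_1)$.

Next apply the Floquet transformation, followed by Birkhoff steps generated by functions of $(t,z,\bar z,s)$. Through degree $4k$ they bring $K_c$ to $\omega|z|^2+Z_0(|z|^2,s)$, where $Z_0$ starts in degree four. They multiply $\alpha$ and $\beta$ by a common phase $e^{-i\vartheta(t,z,\bar z,s)}$. Hence they preserve $\|\alpha\|,\|\beta\|,\mathcal D,W$, and replace $\zeta\bar\beta_1$ by $\hat b\bar\beta_1$, with $\hat b=\zeta e^{i\vartheta}$.

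To identify $\hat b$, take $\kappa=0$ and infinitesimal $\beta$. The original $b_n$, $n\neq0$, have frequency $\nu$, while the new $\beta_n$ have frequency $\nu+\partial_sZ_0$. Thus $\theta-\vartheta$ advances at the rate $\partial_sZ_0(|z|^2,0)$. Setting $s=z=0$ and $\bar z=\xi$ removes both this rate and the nonlinear shift of $\omega$. The pair $\big((1-|\zeta|^2)^{1/2}e^{i\vartheta},\hat b\big)$ and its conjugate then give the series (6) through order $k$. So the coefficient of $\bar z^ke^{-i\Omega t}$ in $\hat b$ is $\Gamma+O(|\Omega-\Omega_k|)$.

Finally, let $\chi$ be nonresonant, with $\chi,\partial_t\chi\in\mathcal P$, and put $\mathrm{ad}=\{\cdot,\chi\}$. The time-one flow of $\chi$ changes $K$ into

$$e^{\mathrm{ad}}K-\frac{e^{\mathrm{ad}}-1}{\mathrm{ad}}\,\partial_t\chi .$$

Through degree $4k$, the change lies in $\mathcal P$ and is analytic in $(\chi,\kappa,\Omega)$, with $\Omega t$ used as the time variable. We require that the nonresonant part of the $\mathcal P$-component vanish.

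At $\kappa=0$ this holds with $\chi=0$. The derivative with respect to $\chi$ is triangular with respect to degree. Its diagonal entries are the nonresonant frequencies times $-i$, so it is invertible. The implicit function theorem gives $\chi=\kappa\chi_1+O(\kappa^2)$, and hence Eq. (11).

Brackets with $Z_0$ and with the quadratic Hamiltonian at $\kappa=0$ preserve nonresonance. Therefore $Z=Z_0+\kappa Z_1+O(\kappa^2)$, where $Z_1$ is the resonant part of $P+\{W,\chi_1\}$. Every term of $\{W,\chi_1\}$ has at least three lattice factors. The two assertions about $Z$ now follow from the form of $P$. ∎

## V. Symmetry breaking by radiation

In this section $\kappa$ is chosen small first, and $\delta\le\kappa$ afterwards. The constants $C_0,C_1$ and the bounds $O(\kappa^j)$ are independent of $\kappa$. Other constants may depend on $\kappa$, but not on $\delta$, $\varepsilon_0$ or $t$. We use the weighted norms $\|y\|_\pm^2=\sum4^{\pm n}|y_n|^2$.

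### A. The outgoing wave

Write

$$z=\varepsilon e^{-i\varphi},\qquad I=\varepsilon^2,\qquad\psi=\beta e^{i(\Omega t-k\varphi)},\qquad Q=I-k\|\psi\|^2.$$

By Eq. (10), $Z$ depends only on $I,s,\alpha,\psi$, and a term with index $m$ carries a factor $\varepsilon^{k|m|}$. The quantities $\|\alpha\|^2$ and $Q$ commute with every term of Eq. (11) except $R$ and the last term of $W$.

Suppose that

$$\|\alpha\|\le\varepsilon^{2k+1},\qquad|Q|\le\varepsilon^{2k+2},\qquad\|\psi\|_\infty^2\lesssim\varepsilon^{2k-1}.\tag{12}$$

Then $\|w\|\asymp\varepsilon$ and $s=I/k+O(\varepsilon^{2k+2})$. Using $\dot\varphi=\partial_IK$, we obtain

$$i\dot\psi=-(\kappa D+E)\psi-\tfrac12|\psi|^2\psi+\varepsilon^kG(I)+V(I)\psi+r+r',\tag{13}$$

with the real scalar $E=\Delta-(k\partial_I+\partial_s)Z+O(\varepsilon^{4k-1})$.

The vector $G$ and the Hermitian matrix $V$ come from the terms of $Z$ proportional to $\bar\psi_n$ and to $\bar\psi_n\psi_m$, evaluated at $s=I/k$. Let $E_0(I)$ be $\Delta-(k\partial_I+\partial_s)Z$ at $s=I/k$, with all lattice factors set to zero. All three are polynomials in $I$. For $I\le2\kappa^2$, Lemma 2 gives

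$$
\begin{gathered}
E_0=\Delta+O(\kappa^2),\qquad\sum_{n,m}4^{\max(n,m)}|V_{nm}|=O(\kappa^2),\\
\sum_n4^n|G_n+\sqrt2\kappa\Gamma\delta_{n1}|=O(\kappa^2).
\end{gathered}\tag{14}
$$

The errors satisfy

$$|E-E_0|\lesssim\varepsilon^{2k-5/2},\qquad\|r\|_+\lesssim\varepsilon^{3k-3/2},\qquad\|r'\|\lesssim\varepsilon^{4k}.\tag{15}$$

Indeed, the largest contribution to $E-E_0$ is of order $\varepsilon^{k-2}\|\psi\|_\infty$. The term $r$ collects the remaining contributions of $Z$, which are bounded by $\varepsilon^{2k}\|\psi\|_\infty$, $\varepsilon^k\|\psi\|^2_\infty$, $\|\psi\|_\infty^3$ and $\varepsilon^{3k}$. The term $r'$ comes from $R$ and from the $\alpha$-dependent part of $W$.

Define $q_b(I)\in(0,\pi)$ by $E_0=-2\kappa\cos q_b$, and put $\lambda=e^{iq_b}$. Since $|\Delta|\le\kappa$, we have $\sin q_b\ge1/2$. The outgoing Green function of $-\kappa D-E_0$ is

$$\mathcal G_{nm}=\frac{\lambda^{\max(n,m)}\sin\left(q_b\min(n,m)\right)}{\kappa\sin q_b}.$$

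The stationary outgoing wave is $\Psi=-\mathcal GF$, where $F=\varepsilon^kG+V\Psi$.

In the norm $\sum3^n|F_n|$, the operator $V\mathcal G$ is smooth in $I$ and has norm $O(\kappa)$. Hence $F$ exists, $F/\varepsilon^k$ is smooth in $I$, and $F_n/\varepsilon^k=-\sqrt2\kappa\Gamma\delta_{n1}+O(\kappa^2)$ in this norm. Direct calculation gives

$$\eta^*_n:=\Psi_{n+1}-\lambda\Psi_n=-\kappa^{-1}\sum_{m>n}\lambda^{m-n}F_m,\qquad n\ge0.$$

Thus $\|\eta^*\|_+\lesssim\varepsilon^k$ and $\|\partial_I\eta^*\|_+\lesssim\varepsilon^{k-2}$. The outgoing flux, multiplied by $k$, is

$$
\begin{aligned}
p(I):=2k\,\mathrm{Im}\langle\Psi,\varepsilon^kG\rangle&=2k\,\mathrm{Im}\langle\Psi,F\rangle\\
&=\frac{2k}{\kappa\sin q_b}\Big|\sum_mF_m\sin(q_bm)\Big|^2=2\gamma I^k[1+O(I)],
\end{aligned}\tag{16}
$$

with $\gamma$ as in Theorem 2. Also $\lim_n|\Psi_n|\asymp\varepsilon^k$. It remains to construct solutions with $\dot I\approx p(I)$.

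### B. A linear estimate

Let $\lambda_*$ be the value of $\lambda$ at $I=0$. On sequences indexed by $n\ge0$, define

$$(\mathcal Ly)_n=-\kappa(y_{n+1}+y_{n-1}),\qquad y_{-1}=\lambda_*y_0 .$$

The following is a smoothing estimate of Kato type [15]. We write $L^2_\pm$ for the $L^2(0,t)$ norm of $\|\cdot\|_\pm$.

**Lemma 3.** *If $i\dot y=(\mathcal L-E(t))y+F_1+F_2$ with $E$ real, then*

$$\|y(t)\|+\kappa^{1/2}\|y\|_{L^2_-}\le C_0\Big(\|y(0)\|+\kappa^{-1/2}\|F_1\|_{L^2_+}+\int_0^t\|F_2\|\,dt'\Big).$$

*Proof.* A phase rotation removes $E$. Since $\mathrm{Im}\langle y,\mathcal Ly\rangle=-\kappa|y_0|^2\,\mathrm{Im}\lambda_*\le0$, the operator $e^{-it\mathcal L}$ is a contraction for $t\ge0$.

Write a spectral parameter in the upper half-plane as $-\kappa(\rho+\rho^{-1})$, with $|\rho|<1$ and $\mathrm{Im}\rho>0$. For $n\le m$, the symmetric resolvent kernel is

$$\frac{(c_{n+1}-\lambda_*c_n)\rho^m}{\kappa(\rho^{-1}-\lambda_*)},\qquad c_n=\frac{\rho^{-n}-\rho^n}{\rho^{-1}-\rho}.$$

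Because $|\rho^{-1}-\lambda_*|\ge\mathrm{Im}\lambda_*\ge1/2$, the kernel is bounded by $(4n+2)/\kappa$. The resolvent therefore maps $\|\cdot\|_+$ to $\|\cdot\|_-$ with norm $O(1/\kappa)$.

When $y(0)=F_2=0$, Plancherel's theorem in time gives the bound on $\|y\|_{L^2_-}$. The energy inequality $\|y(t)\|^2\le2\|y\|_{L^2_-}\|F_1\|_{L^2_+}$ gives the bound on $\|y(t)\|$. Since $\mathcal L$ is complex symmetric, the dual of this last bound controls $e^{-it\mathcal L}y(0)$ in $L^2_-$. Duhamel's formula and Minkowski's inequality handle $F_2$. ∎

### C. The growing solution

**The local wavenumber.** The emitted frequency drifts as $I$ grows, so the wavenumber at a distant site must be the one at the time of emission. Set $I(0)=\varepsilon_0^2$, extend $I$ to $t<0$ by $\dot I=p(I)$, and put

$$\tilde I(t)=I(0)+\int_0^tp(I)\,dt'.$$

For $x\ge0$, define $q(t,x)$ along rays:

$$q(t,x)=q_b(\tilde I(t')),\qquad x=2\kappa(t-t')\sin q_b(\tilde I(t')),\qquad t'\le t.\tag{17}$$

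Let $\lambda_n=e^{iq(t,n)}$. For a sequence with $\psi_0=0$, write $(\nabla\psi)_n=\psi_{n+1}-\lambda_n\psi_n$, $n\ge0$. The departure from a purely outgoing wave is measured by

$$y=\eta-\eta^*,\qquad\eta=\nabla\psi.$$

We shall propagate the following bounds for as long as $\varepsilon\le\delta$:

$$
\begin{gathered}
p(I)/2\le\dot I\le2p(I),\qquad|I-\tilde I|\le\varepsilon^{2k-3/2},\\
\|\alpha\|\le\varepsilon^{2k+1},\qquad|Q|\le\varepsilon^{2k+2},\qquad\|y(t)\|+\|y\|_{L^2_-}\le\varepsilon^{2k-2}.
\end{gathered}\tag{18}
$$

The first bound shows that $\varepsilon$ increases, and that

$$t-t'\lesssim\varepsilon(t')^{2-2k},\qquad\int_{-\infty}^t\varepsilon^jdt'\lesssim\varepsilon(t)^{j-2k+2}\quad(j>2k-2).\tag{19}$$

The first two derivatives of $q_b(\tilde I(t'))$ are $O(\varepsilon(t')^{2k})$ and $O(\varepsilon(t')^{4k-2})$. In Eq. (17) we therefore have

$$\partial_{t'}x=-2\kappa\sin q+O(\delta^2)\le-\kappa/2,\qquad\partial_{t'}^2x=O(\varepsilon(t')^{2k}).$$

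So the rays do not cross, $q$ is well defined, and

$$
\begin{gathered}
q_t+2\kappa\,q_x\sin q=0,\qquad|q_x|\lesssim\varepsilon^{2k},\qquad|q_{xx}|\lesssim\varepsilon^{4k-2},\\
|\lambda_n-\lambda|\lesssim\varepsilon^{2k-3/2}+n\varepsilon^{2k}.
\end{gathered}\tag{20}
$$

**Initial data.** The function $q(0,\cdot)$ depends only on the extension to $t\le0$. At $t=0$, solve $\nabla\tilde\psi=\eta^*$ with $\tilde\psi_0=0$. By Eq. (20), $|\tilde\psi_n|\lesssim\varepsilon_0^k$, and $|\tilde\psi_n|$ converges exponentially to $\lim|\Psi_n|+O(\varepsilon_0^{3k})\asymp\varepsilon_0^k$. Take

$$z=\varepsilon_0,\qquad\alpha=0,\qquad\psi_n=\max(0,1-n/L)\,\tilde\psi_n .$$

By continuity in $L$, some $L\asymp\varepsilon_0^{2-2k}$ gives $Q(0)=0$. Then

$$\|y(0)\|\lesssim\varepsilon_0^kL^{-1/2}\lesssim\varepsilon_0^{2k-1}.$$

We now assume Eq. (18) on a time interval and improve each of its bounds.

**Size of the radiation.** Since $|\lambda_m|=1$,

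$$|\psi_n|^2\le\sum_{m\ge n}(|\psi_m|+|\psi_{m+1}|)|\eta_m|\le2\|\psi\|\,\|y\|+2\|\psi\|_\infty\|\eta^*\|_{\ell^1}.$$

Hence $\|\psi\|_\infty^2\lesssim\varepsilon^{2k-1}$, so Eqs. (12)–(15) apply. Next,

$$(\psi-\Psi)_{n+1}=\lambda_n(\psi-\Psi)_n+y_n+(\lambda_n-\lambda)\Psi_n .$$

Summing from $n=0$ and using Young's inequality gives

$$\|\psi-\Psi\|_-\le\|y\|_-+C\varepsilon^{3k-3/2}.\tag{21}$$

**The slow variables.** From Eq. (11),

$$\frac{d}{dt}\|\alpha\|\lesssim\|\psi\|_\infty^2\|\alpha\|+\varepsilon^{4k},\qquad|\dot Q|\lesssim\|\alpha\|^2+\varepsilon^{4k+1}.$$

By Eq. (19), $\int\|\psi\|_\infty^2dt'\lesssim\varepsilon$. Gronwall's inequality then yields $\|\alpha\|\lesssim\varepsilon^{2k+2}$, and integration yields $|Q|\lesssim\varepsilon^{2k+3}$.

Equation (13) gives $\dot I=\dot Q+2k\,\mathrm{Im}\langle\psi,\varepsilon^kG+r+r'\rangle$. With Eqs. (15), (16) and (21), this becomes

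$$\dot I=p(I)+O\left(\varepsilon^k\|y\|_-+\varepsilon^{4k-2}\right)=p(I)\left[1+O(\varepsilon^{k-2})\right].\tag{22}$$

Integrating the first error estimate with the Cauchy–Schwarz inequality gives $|I-\tilde I|\lesssim\varepsilon^{2k-1}$.

**The outgoing condition.** Write Eq. (13) as $i\dot\psi=-(\kappa D+E)\psi+S$, and set $S_0=0$. Applying $\nabla$, we find, for $n\ge0$,

$$i\dot\eta_n=-\kappa(\eta_{n+1}+\eta_{n-1})-E\eta_n+(\nabla S)_n+\mathcal R_n,\qquad\eta_{-1}:=\lambda_1\eta_0.\tag{23}$$

Here $\mathcal R_0=0$, and for $n\ge1$,

$$
\begin{aligned}
\mathcal R_n&=-i\dot\lambda_n\psi_n-\kappa(\lambda_{n+1}-\lambda_n)\psi_{n+1}+\kappa(\lambda_n-\lambda_{n-1})\psi_{n-1}\\
&=\lambda_n\left[q_t\psi_n-i\kappa q_x(\psi_{n+1}-\psi_{n-1})\right]+O(\varepsilon^{4k-2})(|\psi_{n+1}|+|\psi_{n-1}|).
\end{aligned}
$$

The definition of $\eta$ gives

$$\psi_{n+1}-\psi_{n-1}=2i\psi_n\sin q+O\left(|\eta_n|+|\eta_{n-1}|+\varepsilon^{2k}|\psi_n|\right).$$

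The leading terms of $\mathcal R_n$ therefore cancel by the transport equation in Eq. (20). What remains is

$$|\mathcal R_n|\lesssim\varepsilon^{2k}(|\eta_n|+|\eta_{n-1}|)+\varepsilon^{4k-2}(|\psi_{n-1}|+|\psi_n|+|\psi_{n+1}|).\tag{24}$$

Because the cubic term commutes with phase rotations, we also have

$$|\nabla(|\psi|^2\psi)_n|\le3\|\psi\|_\infty^2|\eta_n|.\tag{25}$$

The sequence $\eta^*$ satisfies the stationary version of Eq. (23), with $\lambda_n,E,S,\mathcal R$ replaced by $\lambda,E_0,F,0$. Subtracting it gives $i\dot y=(\mathcal L-E)y+F_1+F_2$. The localized forcing $F_1$ consists of the following terms.

| Term | Bound in the $+$ norm |
|---|---|
| $\nabla V(\psi-\Psi)$ | $C_1\kappa^2\Vert y\Vert_-+C\varepsilon^{3k-3/2}$ |
| $-\kappa[(\lambda_1-\lambda_*)y_0+(\lambda_1-\lambda)\eta_0^*]\delta_{n0}$ | $C\varepsilon^2\Vert y\Vert_-+C\varepsilon^{3k-3/2}$ |
| $-i\dot\eta^*-(E-E_0)\eta^*$ | $C\varepsilon^{3k-5/2}$ |
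| $(\lambda-\lambda_n)F_n+(\nabla r)_n$ | $C\varepsilon^{3k-3/2}$ |
| The parts of Eqs. (24) and (25) bounded by $\eta^*$ | $C\varepsilon^{3k-1}$ |

The remaining parts of Eqs. (24) and (25), together with $\nabla r'$, form $F_2$. They satisfy

$$\|F_2\|\lesssim\varepsilon^{2k-1}\|y\|+\varepsilon^{4k-1}\lesssim\varepsilon^{4k-3}.$$

Choose $\kappa$ so that $C_0C_1\kappa\le1/4$, and then choose $\delta$ small. In Lemma 3, the terms of $F_1$ proportional to $\|y\|_-$ can now be absorbed on the left. By Eq. (19),

$$\|y(t)\|+\|y\|_{L^2_-}\lesssim\varepsilon_0^{2k-1}+\Big(\int_0^t\varepsilon^{6k-5}dt'\Big)^{1/2}+\int_0^t\varepsilon^{4k-3}dt'\lesssim\varepsilon^{2k-3/2}.$$

**End of the proof.** For small $\delta$, every bound in Eq. (18) has been strictly improved. All of them hold strictly at $t=0$; for the first, this follows from Eq. (22), whose derivation at $t=0$ uses only the initial data. By continuity they persist until $\varepsilon=\delta$.

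Equations (16) and (22) now give Eq. (5). The changes of variables are local diffeomorphisms, uniformly in $t$, so $d(t)\asymp\|w\|\asymp\varepsilon(t)$. Since $\delta$ does not depend on $\varepsilon_0$, the soliton is orbitally unstable. This proves Theorem 2. ∎

## VI. Conclusion

Energetic stability in the averaged equations of Ref. [2] guarantees nonlinear stability in the driven lattice for times $\varepsilon^{-c\Omega}$. In general it guarantees no more, apart from the constant $c$. In windows of arbitrarily high frequency, the drive amplifies an antisymmetric internal mode while the soliton emits antisymmetric phonons. The symmetry between the cores is then broken on the stable side of the averaged pitchfork bifurcation, with no linear instability. The process is very slow for small perturbations, so it does not conflict with the finite-time simulations of Ref. [2].

Theorem 2 requires $\kappa$ to be small in a way that depends on $k$, and we have not estimated $\kappa_k$. It does not decide the behavior at fixed $\kappa$ as $\Omega\to\infty$, where lower-order resonances may damp the internal mode. The corresponding questions for asymmetric and twisted modes also remain open.

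## References

1. B. A. Malomed, *Soliton Management in Periodic Systems* (Springer, New York, 2006).
2. H. Susanto, P. G. Kevrekidis, F. Kh. Abdullaev, and B. A. Malomed, arXiv:1011.4612.
3. G. Herring, P. G. Kevrekidis, B. A. Malomed, R. Carretero-González, and D. J. Frantzeskakis, Phys. Rev. E **76**, 066606 (2007).
4. P. Panayotaros and D. Pelinovsky, Nonlinearity **21**, 1265 (2008).
5. R. Parker, J. Cuevas-Maraver, P. G. Kevrekidis, and A. Aceves, arXiv:2112.04972.
6. A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).
7. W. W. Ho, T. Mori, D. A. Abanin, and E. G. Dalla Torre, arXiv:2212.00041.
8. I. M. Sigal, Commun. Math. Phys. **153**, 297 (1993); A. Soffer and M. I. Weinstein, Invent. Math. **136**, 9 (1999).
9. M. Johansson and S. Aubry, Phys. Rev. E **61**, 5864 (2000).
10. S. Cuccagna, Physica D **238**, 38 (2009).
11. P. G. Kevrekidis, D. E. Pelinovsky, and A. Saxena, Phys. Rev. Lett. **114**, 214101 (2015).
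12. J. Cuevas-Maraver, P. G. Kevrekidis, and D. E. Pelinovsky, arXiv:1505.02815.
13. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
14. D. Bambusi, Nonlinearity **9**, 433 (1996); Commun. Math. Phys. **324**, 515 (2013).
15. T. Kato, Math. Ann. **162**, 258 (1966).
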